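\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Stable uniqueness for quasi-representations, by passing to an extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Willett's stable uniqueness theorem says that two sufficiently multiplicative quasi-representations with the same $K$-theory become approximately conjugate once an honest representation is added to both. We give a short proof which, like the original, needs no exactness. The point is that a sequence of almost multiplicative maps on a $C^*$-algebra lifts to a sequence of honest representations of an extension. Controlled $K$-theory is not used. In the applications to low-dimensional groups, a count of characters replaces relative eta invariants.

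We assume the UCT. Willett also states the theorem under a weaker hypothesis, the approximate $K$-homology UCT. We show that for $C^*$-algebras that version is false. For groups it remains undecided.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that two maps from a group to the $k\times k$ matrices are almost multiplicative in operator norm. When can one be conjugated close to the other, after the same honest representation is added to both?

There are obstructions from $K$-theory, the simplest being the winding number of a pair of almost commuting unitaries. The main theorem of Willett's paper \cite{W1} says that for a large class of groups there are no others. Our purpose is to give a short proof.

\subsection{$K$-theory and stable uniqueness}

We begin with the terminology, which follows \cite{W1}. Here ``ucp'' means unital completely positive.

\begin{definition}
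Let $A$ be a unital $C^*$-algebra, let $X\subseteq A$ be finite, and let $\epsilon>0$.
\begin{enumerate}[(i)]
\item A ucp map $\phi:A\to M_k(\C)$ is an \emph{$(X,\epsilon)$-$*$-homomorphism} if $\|\phi(xy)-\phi(x)\phi(y)\|<\epsilon$ for all $x,y\in X$.
\item We write $\phi\sim_{X,\epsilon}\psi$ if there is a unitary $u$ with $\|u\phi(x)u^*-\psi(x)\|<\epsilon$ for all $x\in X$.
\item A class $\cR$ of finite-dimensional unital representations of $A$ is \emph{good} if it separates points and is closed under finite direct sums and unitary equivalence.
\end{enumerate}
\end{definition}

Put $B_0=\C$, and let $B_m$ be the Cuntz algebra $O_{m+1}$ for $m\geq2$. Then $K_0(A;\Z/m)=K_0(A\otimes B_m)$. A \emph{$K$-datum} is a finite set of projections, each in some $M_l(A\otimes B_m)$. Let $p$ be such a projection, and suppose that the spectrum of $(\phi\otimes\id)(p)$ misses $[1/4,3/4]$. We then set
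$$
\phi_*(p):=[\chi((\phi\otimes\id)(p))]\in K_0(B_m)=\Z/m,
$$
where $\chi$ is the characteristic function of $(1/2,\infty)$.

The next two statements are \cite[Theorem 4.4]{W1} and \cite[Theorems 5.3 and 1.20]{W1}, with the UCT of \cite{RS} as hypothesis.

\begin{theorem}\label{alg}
Let $A$ be a separable unital $C^*$-algebra satisfying the UCT, and let $\cR$ be a good class for $A$. Let $\mathcal X$ be a family of finite symmetric subsets of the unit ball of $A$, closed under finite unions, whose union generates $A$. For every finite $X\subseteq A$ and $\epsilon>0$ there are $Y\in\mathcal X$, $\delta>0$ and a $K$-datum $P$ with the following property.

If $\phi,\psi:A\to M_k(\C)$ are ucp $(Y,\delta)$-$*$-homomorphisms, then $\phi_*$ and $\psi_*$ are defined on $P$. If they agree there, then $\phi\oplus\theta\sim_{X,\epsilon}\psi\oplus\theta$ for some $\theta\in\cR$.
\end{theorem}

A \emph{$(T,\delta)$-representation} of a group $\Gamma$ is a unital map $\phi$ from $\Gamma$ to the unit ball of some $M_k(\C)$ with $\|\phi(s)\phi(t)-\phi(st)\|<\delta$ for all $s,t\in T$. It is \emph{ucp} if it extends to a ucp map on the full group algebra $C^*(\Gamma)$. The group has the \emph{weak matricial LLP} if each unital $*$-homomorphism $C^*(\Gamma)\to\prod M_{k_n}(\C)/\bigoplus M_{k_n}(\C)$ has a ucp lift on every finite-dimensional operator system. This is implied by Kirchberg's local lifting property.

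\begin{theorem}\label{gp}
Let $\Gamma$ be a countable group such that $C^*(\Gamma)$ satisfies the UCT and has a good class $\cR$. Let $\mathcal S$ be a family of finite symmetric subsets of $\Gamma$, closed under finite unions, whose union generates $\Gamma$. For every finite $S\subseteq\Gamma$ and $\epsilon>0$ there are $T\in\mathcal S$, $\delta>0$ and a $K$-datum $P$ with the following property.

If $\phi,\psi:\Gamma\to M_k(\C)$ are ucp $(T,\delta)$-representations with $\phi_*=\psi_*$ on $P$, then $\phi\oplus\theta\sim_{S,\epsilon}\psi\oplus\theta$ for some $\theta\in\cR$. Moreover:
\begin{enumerate}[(i)]
\item if $\Gamma$ has the weak matricial LLP and $\mathcal S$ contains all finite symmetric sets, the word ``ucp'' may be omitted;
\item if $K_1(C^*(\Gamma))$ is torsion-free, $P$ may be taken to consist of projections in matrices over $C^*(\Gamma)$.
\end{enumerate}
\end{theorem}

The proof has three steps. First, a sequence of counterexamples $\phi_n,\psi_n$ lifts to honest representations of an extension $E$ of $A$, and $E$ inherits the UCT. Second, the UCT for $E$ makes these representations approximately conjugate after adding a representation of $E$. Third, the added summand is almost multiplicative on $A$, so it can be enlarged to a member of $\cR$.

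\subsection{Low-dimensional groups}

Let $\cR_q$ be the class of finite-dimensional unitary representations with finite image. The group $\Gamma$ has \emph{property FD} if $\cR_q$ is good. For each $c\in H_2(\Gamma)$ fix an expression $\prod[a_i,b_i]$ given by Hopf's formula. For sufficiently multiplicative $\phi$, let $w(c,\phi)$ be the winding number of the loop
$$
t\mapsto\det\Big((1-t)+t\prod[\phi(a_i),\phi(b_i)]\Big).
$$
We also reprove \cite[Theorem 7.6]{W1}, again with the UCT as hypothesis.

\begin{theorem}\label{low}
Let $\Gamma$ be a finitely generated group with the weak matricial LLP and property FD. Assume that $C^*(\Gamma)$ satisfies the UCT, that the assembly map $\mu:RK_*(B\Gamma)\to K_*(C^*(\Gamma))$ is an isomorphism, and that $B\Gamma$ can be taken of dimension at most three.

For every finite $S\subseteq\Gamma$ and $\epsilon>0$ there are finite sets $T\subseteq\Gamma$ and $C\subseteq H_2(\Gamma)$, and $\delta>0$, such that the following holds. If $\phi$ is a $(T,\delta)$-representation and $w(c,\phi)=0$ for all $c\in C$, then there are $\theta,\pi\in\cR_q$ with $\|\phi(s)\oplus\theta(s)-\pi(s)\|<\epsilon$ for all $s\in S$.
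\end{theorem}

This is the source of the results in \cite{W1} on surface groups, free-by-cyclic groups, one-relator groups and three-manifold groups. See \cite{W1,FW} for the verification of the hypotheses in those cases.

\subsection{The UCT hypothesis}

Theorem 1.20 of \cite{W1} assumes the UCT, and all the examples in that paper satisfy it. Theorems 4.4, 5.3 and 7.6 of \cite{W1} are stated under a weaker assumption, the \emph{approximate $K$-homology UCT}, which we recall in Section \ref{prelim}. For $C^*$-algebras this assumption is too weak.

\begin{theorem}\label{counter}
There is a separable, unital, residually finite-dimensional $C^*$-algebra that satisfies the approximate $K$-homology UCT, and for which the conclusion of Theorem \ref{alg} fails for every good class.
\end{theorem}

Thus \cite[Theorem 4.4]{W1} is false as literally stated. The step that fails is \cite[Remark 3.30]{W1}, which passes from a homeomorphism of inverse limits to an isomorphism of inverse systems. An element at a finite stage of a system need not come from the limit. Remark \ref{hyp} says how to repair the hypothesis.

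One case of the statements in \cite{W1} is therefore not covered here. We neither prove nor refute Theorems \ref{gp} and \ref{low} for a \emph{group} satisfying the approximate $K$-homology UCT but not the UCT. The argument in \cite{W1} for that case rests on the statement just refuted. According to \cite[Remark 5.6]{W1}, no such group is known.

\subsection{Earlier work}

Stable uniqueness theorems are due to Lin \cite{Lin} and Dadarlat--Eilers \cite{DE}, as is the reduction to sequences. For exact algebras, Dadarlat \cite[Section 5]{D3} obtained results of the present type from $KK$-theory with coefficients in a quotient of a product. Exactness excludes the non-amenable groups of interest here. Willett avoided it by using the controlled $KK$-theory of \cite{WY}, together with a controlled version of total $K$-theory and a comparison of their pairings.

Willett \cite{W2} has since described Hausdorffized $KK$-theory by almost multiplicative maps, again through controlled $KK$-theory. Bunke \cite{Bu} has a homotopy-theoretic counterpart. The introduction of \cite{W2} also describes two independent papers, which we know only from that account. Dadarlat and Glebe give a shorter treatment of torsion-free amenable groups, based on \cite{D2}. Weinberger, Wu and Yu use equivariant $KK$-theory and the Higson--Kasparov machinery.

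Our inputs for Theorem \ref{alg} are Voiculescu's theorem, the six-term sequence in $KK$-theory, and Dadarlat's description of the topology on $K$-homology \cite{D2}. The proof in \cite{W1} uses all of these too. They concern only the dilation of ucp maps and the $KK$-theory of honest representations.

The extension $E$ is the familiar pullback along a Busby invariant. We know its use for presenting quasidiagonal algebras as quotients of residually finite-dimensional ones from \cite{GM,D1}. We have not seen it applied to uniqueness for almost multiplicative maps. Lemmas \ref{complement} and \ref{lift} are standard, and have counterparts in \cite{W1,FW}. The use of Kazhdan projections in Section \ref{ex} goes back to \cite{Wa,HLS}.

\subsection{Outline of the paper}

Section \ref{prelim} collects two standard lemmas, and Section \ref{su} proves Theorem \ref{alg}. Section \ref{gps} deduces Theorem \ref{gp}, and Section \ref{lowsec} proves Theorem \ref{low}. Section \ref{ex} proves Theorem \ref{counter}; nothing else depends on it.

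\subsection{Notation and conventions}

Tensor products are spatial. A set is \emph{symmetric} if it is closed under adjoints (or inverses). We put $K_0(A;\Z/1)=0$.

An \emph{asymptotic homomorphism} is a sequence $\phi=(\phi_n)$ of ucp maps $\phi_n:A\to M_{k_n}(\C)$ with $\|\phi_n(ab)-\phi_n(a)\phi_n(b)\|\to0$ for all $a,b\in A$. It gives a $*$-homomorphism from $A\otimes B_m$ to $\prod M_{k_n}(B_m)/\bigoplus M_{k_n}(B_m)$, and hence a homomorphism
$$
\phi_*:K_0(A;\Z/m)\to\prod_n\Z/m\Big/\bigoplus_n\Z/m,\qquad[p]\mapsto\big((\phi_n)_*(p)\big)_n.
$$
We write $\phi_*=\psi_*$ if these maps agree for all $m$.

\section{Ucp maps and honest representations}\label{prelim}

The goal of this section is to record two standard facts in the form we need. The first says that an almost multiplicative ucp map is approximately a summand of a representation.

\begin{lemma}\label{complement}
Let $\cR$ be a good class for a separable unital $C^*$-algebra $A$, and let $X\subseteq A$ be finite and symmetric. If $\eta$ is a ucp $(X,\epsilon^2)$-$*$-homomorphism, then there are $\theta\in\cR$ and a map $\eta'$ with $\eta\oplus\eta'\sim_{X,2\epsilon}\theta$.
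\end{lemma}

\begin{proof}
Take the direct sum of a countable separating subfamily of $\cR$, with each member repeated infinitely often. By Voiculescu's theorem \cite[Proposition 1.7.1]{BO}, $\eta$ is a pointwise norm limit of compressions of this sum by isometries. After a small perturbation, each isometry has range in finitely many summands. So there are $\theta\in\cR$ and an isometry $v$ such that $\eta_1:=v^*\theta(\cdot)v$ is an $(X,\epsilon^2)$-$*$-homomorphism within $\epsilon$ of $\eta$ on $X$. For $x\in X$,
$$
\|(1-vv^*)\theta(x)v\|^2=\|\eta_1(x^*x)-\eta_1(x)^*\eta_1(x)\|<\epsilon^2.
$$
The same holds for $x^*$, so both off-diagonal corners of $\theta(x)$ have norm less than $\epsilon$. Let $\eta'$ be the compression of $\theta$ to the range of $1-vv^*$.
\end{proof}

For the second fact, recall that classes in $K^0(E)$ are represented by \emph{Cuntz pairs}, that is, pairs of representations with compact difference. Let $\gamma=\gamma_0\oplus0$, where $\gamma_0$ is a faithful representation of infinite multiplicity and the zero summand is infinite-dimensional. By Voiculescu's theorem $\gamma$ is absorbing.

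\begin{theorem}[Dadarlat {\cite[Theorems 3.3 and 4.1]{D2}}]\label{dad}
Let $E$ be a separable $C^*$-algebra, and give $K^0(E)$ its canonical topology.
\begin{enumerate}[(i)]
\item The classes of Cuntz pairs $(\alpha_n,\beta_n)$ tend to zero if and only if there are unitaries $u_n\in1+\mathcal K$ such that for all $a\in E$,
$$\|u_n(\alpha_n(a)\oplus\gamma(a))u_n^*-\beta_n(a)\oplus\gamma(a)\|\to0.$$
\item If $E$ satisfies the UCT, the pairing with total $K$-theory is a homeomorphism from $K^0(E)/\overline{\{0\}}$ onto $\mathrm{Hom}_\Lambda(\underline K(E),\underline K(\C))$, with the topology of pointwise convergence.
\end{enumerate}
\end{theorem}

Part (i) is in effect the definition of the topology in \cite{D2}. The \emph{approximate $K$-homology UCT} is the conclusion of part (ii). Only the groups $K_0(E;\Z/m)$ matter for convergence in (ii), because $\underline K(\C)$ vanishes in odd degree.

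\begin{lemma}\label{honest}
Let $E$ be separable and unital, and satisfy the UCT. Let $\Sigma$ be a countable separating family of finite-dimensional unital representations of $E$. Let $\alpha_n,\beta_n:E\to M_{k_n}(\C)$ be unital representations with $\alpha_*=\beta_*$. Given a finite $F\subseteq E$ and $\epsilon>0$, for each large $n$ there is a finite direct sum $\gamma_n$ of members of $\Sigma$ with $\alpha_n\oplus\gamma_n\sim_{F,\epsilon}\beta_n\oplus\gamma_n$.
\end{lemma}

\begin{proof}
By Theorem \ref{dad}(ii), $[\alpha_n]-[\beta_n]\to0$. Let $\gamma_0$ be the sum of the members of $\Sigma$, each repeated infinitely often, and take $u_n$ as in Theorem \ref{dad}(i). Putting $a=1$ shows that $u_n$ asymptotically commutes with the projection onto the space of $\alpha_n\oplus\gamma_0$. As $u_n-1$ is compact, there is a finite partial sum $\gamma_n$ of $\gamma_0$ such that the projection $r_n$ onto the space of $\alpha_n\oplus\gamma_n$ satisfies $\|[u_n,r_n]\|\to0$. For large $n$, the unitary part of $r_nu_nr_n$ does the job.
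\end{proof}

\section{Stable uniqueness for $C^*$-algebras}\label{su}

We now prove Theorem \ref{alg}, beginning with its sequential form.

\begin{proposition}\label{seq}
Let $A$ be a separable unital $C^*$-algebra satisfying the UCT, with a good class $\cR$. Let $\phi_n,\psi_n:A\to M_{k_n}(\C)$ be asymptotic homomorphisms with $\phi_*=\psi_*$. Given a finite $X\subseteq A$ and $\epsilon>0$, for each large $n$ there is $\theta\in\cR$ with $\phi_n\oplus\theta\sim_{X,5\epsilon}\psi_n\oplus\theta$.
\end{proposition}

\begin{proof}
We may assume that $X$ is symmetric. Discarding finitely many terms, we may also assume that \emph{every} $\phi_n$ and $\psi_n$ is an $(X,\epsilon^2)$-$*$-homomorphism. Let $E$ be the set of
$$
(a,(b_n),(c_n))\in A\oplus\prod M_{k_n}(\C)\oplus\prod M_{k_n}(\C)
$$
such that $\|b_n-\phi_n(a)\|\to0$ and $\|c_n-\psi_n(a)\|\to0$. This is a unital $C^*$-algebra because $\phi$ and $\psi$ are asymptotically multiplicative. The first coordinate $q$ gives an extension
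$$
0\to\bigoplus_n\big(M_{k_n}(\C)\oplus M_{k_n}(\C)\big)\to E\xrightarrow{\ q\ }A\to0,
$$
with ucp section $s(a):=(a,(\phi_n(a)),(\psi_n(a)))$. Hence $E$ is separable. It satisfies the UCT, since the ideal and the quotient do and the extension is semisplit \cite[Theorems 19.5.7 and 23.10.5]{Bl}.

Let $\alpha_n,\beta_n:E\to M_{k_n}(\C)$ be the coordinates $b_n$ and $c_n$. These are honest representations, with $\alpha_ns=\phi_n$ and $\beta_ns=\psi_n$. By the definition of $E$, both $\alpha_n-\phi_nq$ and $\beta_n-\psi_nq$ tend to zero pointwise. Therefore
$$
\alpha_*=\phi_*q_*=\psi_*q_*=\beta_*.
$$

Let $\Sigma$ consist of all the $\alpha_j$ and $\beta_j$, together with the composites of $q$ with a countable separating subfamily of $\cR$. This family separates the points of $E$. Apply Lemma \ref{honest} with $F=s(X)$ and compose with $s$. For large $n$ we get
$$
\phi_n\oplus\eta\sim_{X,\epsilon}\psi_n\oplus\eta,\qquad\text{where }\eta:=\gamma_ns.
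$$
Now $\eta$ is a finite direct sum of maps $\phi_j$, maps $\psi_j$ and members of $\cR$, so it is an $(X,\epsilon^2)$-$*$-homomorphism. With $\theta$ and $\eta'$ from Lemma \ref{complement},
$$
\phi_n\oplus\theta\ \sim_{X,2\epsilon}\ \phi_n\oplus\eta\oplus\eta'\ \sim_{X,\epsilon}\ \psi_n\oplus\eta\oplus\eta'\ \sim_{X,2\epsilon}\ \psi_n\oplus\theta.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Choose $Y_1\subseteq Y_2\subseteq\cdots$ in $\mathcal X$ whose union generates $A$, and choose $\delta_n\searrow0$. Any sequence of ucp $(Y_n,\delta_n)$-$*$-homomorphisms is an asymptotic homomorphism. Indeed, the induced ucp map to $\prod M_{k_n}(\C)/\bigoplus M_{k_n}(\C)$ has $\bigcup Y_n$ in its multiplicative domain, which is a $C^*$-algebra. It follows that for each projection $p$ and all large $n$, the class $\phi_*(p)$ is defined for every ucp $(Y_n,\delta_n)$-$*$-homomorphism $\phi$.

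The groups $K_0(A;\Z/m)$ are countable. Choose projections $p_1,p_2,\dots$ whose classes generate all of them, and put $P_n:=\{p_1,\dots,p_n\}$. Passing to a subsequence of $(Y_n,\delta_n)$, we may assume that every ucp $(Y_n,\delta_n)$-$*$-homomorphism acts on $P_n$.

If no triple $(Y_n,\delta_n,P_n)$ has the required property, choose a counterexample $\phi_n,\psi_n$ for each $n$. These are asymptotic homomorphisms with $\phi_*=\psi_*$, which contradicts Proposition \ref{seq}.
\end{proof}

\begin{remark}\label{hyp}
The UCT was used only to apply Theorem \ref{dad}(ii) to $E$. So it is enough to assume the approximate $K$-homology UCT for all unital semisplit extensions of $A$ by $c_0$-sums of matrix algebras.
\end{remark}

\section{Stable uniqueness for groups}\label{gps}

Two lemmas are needed for the last two assertions of Theorem \ref{gp}.

\begin{lemma}\label{lift}
Let $\Gamma$ be countable with the weak matricial LLP. Let $\phi_n$ be $(T_n,\delta_n)$-representations, where $T_n\nearrow\Gamma$ and $\delta_n\to0$. Then there is an asymptotic homomorphism $(\phi_n')$ of $C^*(\Gamma)$ with $\|\phi'_n(g)-\phi_n(g)\|\to0$ for all $g\in\Gamma$.
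\end{lemma}

\begin{proof}
The sequence defines a unitary representation of $\Gamma$ in $\prod M_{k_n}(\C)/\bigoplus M_{k_n}(\C)$, and so a $*$-homomorphism on $C^*(\Gamma)$. Lift it on the span of a finite symmetric set containing the identity. Extend each coordinate of the lift to $C^*(\Gamma)$ by Arveson's theorem. Now let the finite set increase to $\Gamma$ and take a diagonal sequence.
\end{proof}

Recall from \cite{Sc} the exact Bockstein sequence
$$
K_0(A)\xrightarrow{\rho}K_0(A;\Z/m)\xrightarrow{\partial}K_1(A)\xrightarrow{\times m}K_1(A).
$$
If $m$ divides $m'$, the injection $\Z/m\to\Z/m'$ induces a map $\kappa$ from $K_0(A;\Z/m)$ to $K_0(A;\Z/m')$ with $\partial\kappa=\partial$. The maps $\phi_*$ commute with $\rho$ and $\kappa$, by naturality.

\begin{lemma}\label{coeff}
Suppose that $f\geq1$ annihilates the torsion of $K_1(A)$. If asymptotic homomorphisms $\phi,\psi$ induce the same maps on $K_0(A)$ and on $K_0(A;\Z/f)$, then $\phi_*=\psi_*$.
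\end{lemma}

\begin{proof}
Put $\Delta:=\phi_*-\psi_*$, and let $z\in K_0(A;\Z/m)$ with $m\geq2$. As $\partial z$ is torsion, it equals $\partial z'$ for some $z'\in K_0(A;\Z/f)$. In $K_0(A;\Z/mf)$ the element $\kappa z-\kappa z'$ then lies in the image of $\rho$. So $\kappa\Delta z=\kappa\Delta z'=0$. Since $\Z/m\to\Z/mf$ is injective, $\Delta z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gp}]
The first assertion is Theorem \ref{alg} with $\mathcal X=\mathcal S$. For (ii), repeat the proof of Theorem \ref{alg} with the $p_i$ generating only $K_0(C^*(\Gamma))$, and use Lemma \ref{coeff} with $f=1$.

For (i), take $(T_0,\delta_0,P)$ from the ucp case for $(S,\epsilon/3)$, with $S\subseteq T_0$. Each $p\in P$ is within $1/100$ of a matrix over the algebraic tensor product $\C[\Gamma]\odot B_m$. Enlarge $T_0$ to contain the group elements involved. For small enough $\delta_1<\epsilon/3$, two ucp $(T_0,\delta_0)$-representations that are within $2\delta_1$ on $T_0$ then agree on $P$.

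By Lemma \ref{lift}, arguing by contradiction, there is $(T,\delta)$ such that each $(T,\delta)$-representation $\phi$ is within $\delta_1$ on $T_0$ of a ucp $(T_0,\delta_0)$-representation $\phi'$. The value $\phi'_*(p)$ does not depend on the choice of $\phi'$. As in \cite[Definition 5.2]{W1}, this is what $\phi_*(p)$ means. Apply the ucp case to $\phi'$ and $\psi'$.
\end{proof}

\section{Low-dimensional groups and determinants}\label{lowsec}

Here we prove Theorem \ref{low}. Write $A=C^*(\Gamma)$, and let $\tau$ be the trivial character. We use the same two external results as \cite{W1}.
\begin{enumerate}[(a)]
\item (Matthey \cite[Propositions 2.1, 3.2 and 3.3]{Ma}.) There is a natural map $\beta:H_2(\Gamma)\to RK_0(B\Gamma)$. If $B\Gamma$ has dimension at most three, then $RK_0(B\Gamma)=\Z[pt]\oplus\beta(H_2(\Gamma))$ and $RK_1(B\Gamma)\cong H_1(\Gamma)\oplus H_3(\Gamma)$.
\item (Dadarlat \cite[Theorem 1.1]{D4}.) For $c\in H_2(\Gamma)$ and sufficiently multiplicative $\phi$, we have $\phi_*(\mu\beta(c))=w(c,\phi)$, up to a sign convention.
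\end{enumerate}
Both sides in (b) are unchanged by small perturbations of $\phi$, so it applies equally to unitary-valued and to ucp maps.

Assume the hypotheses of Theorem \ref{low}. Then $K_0(A)$ is generated by $[1]$ and $\mu\beta(H_2(\Gamma))$. Winding numbers of honest representations vanish, so every character agrees with $\tau$ on $K_0(A)$. As $H_3(\Gamma)$ is free, the torsion subgroup $F$ of $K_1(A)$ is isomorphic to that of $H_1(\Gamma)$. Let $f$ be its order, which is finite.

For each $t\in F$ choose $z_t\in K_0(A;\Z/f)$ with $\partial z_t=t$. For a character $\sigma$ of $\Gamma$, put
$$
h_\sigma(t):=\sigma_*(z_t)-\tau_*(z_t)\in\Z/f.
$$
This is additive in $t$, since $z_t+z_{t'}-z_{t+t'}$ lies in $\rho(K_0(A))$. The next lemma replaces the computation with eta invariants in \cite{W1}.

\begin{lemma}\label{count}
Every homomorphism $F\to\Z/f$ equals $h_\sigma$ for some character $\sigma$ with finite image.
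\end{lemma}

\begin{proof}
There are $f$ such homomorphisms. The torsion subgroup of $H_1(\Gamma)$ has $f$ characters, each of which extends to a character of $\Gamma$ with finite image. So it suffices to show that if $h_\sigma=h_{\sigma'}$, then $\sigma$ and $\sigma'$ agree on the torsion of $H_1(\Gamma)$.

By Lemma \ref{coeff}, $\sigma_*=\sigma'_*$. Proposition \ref{seq} then gives representations $\pi_n=u_n(\sigma\oplus\theta_n)u_n^*$ and $\pi'_n=\sigma'\oplus\theta_n$ with $\|\pi_n(g)-\pi'_n(g)\|\to0$ for all $g$. For large $n$ put
$$
v_n(g):=\pi_n(g)\pi_n'(g)^*,\qquad\ell_n(g):=\Tr\log v_n(g),
$$
so that $e^{\ell_n(g)}=\sigma(g)/\sigma'(g)$.

If unitaries $u,v$ are within $1/2$ of the identity, then $\Tr\log(uv)=\Tr\log u+\Tr\log v$. Indeed, the difference lies in $2\pi i\Z$, and varies continuously as $u$ moves to $1$ along $e^{t\log u}$. We also have $v_n(gh)=\pi_n(g)v_n(h)\pi_n(g)^*\,v_n(g)$. Hence $g\mapsto(\ell_n(g))_n$ is a homomorphism from $\Gamma$ to the group of complex sequences modulo finitely supported ones. That group is torsion-free and abelian. So if $g$ is torsion in $H_1(\Gamma)$, then $\ell_n(g)=0$ for large $n$, and $\sigma(g)=\sigma'(g)$.
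\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Suppose the theorem fails for $(S,\epsilon)$. As $H_2(\Gamma)$ is countable, there is an asymptotically multiplicative sequence of counterexamples $\phi_n:\Gamma\to M_{k_n}(\C)$ such that for each $c$, we have $w(c,\phi_n)=0$ for large $n$. By Lemma \ref{lift} we may take the $\phi_n$ to be ucp, after halving $\epsilon$.

By (b), $\phi$ induces the same map on $K_0(A)$ as the sequence $(\tau^{\oplus k_n})$. So for large $n$ the map $t\mapsto(\phi_n)_*(z_t)-k_n\tau_*(z_t)$ is a homomorphism $F\to\Z/f$. By Lemma \ref{count} it equals $h_{\sigma_n}$ for some character $\sigma_n$ with finite image.

Put $\psi_n:=\sigma_n\oplus\tau^{\oplus(k_n-1)}\in\cR_q$. Then $\phi$ and $\psi$ agree on $K_0(A)$ and on each $z_t$, hence on $K_0(A;\Z/f)$. Lemma \ref{coeff} gives $\phi_*=\psi_*$. By Proposition \ref{seq}, for large $n$ there is $\theta\in\cR_q$ with $\phi_n\oplus\theta\sim_{S,\epsilon}\psi_n\oplus\theta$. This is a contradiction.
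\end{proof}

\begin{remark}
By (b), $w(c,\phi)$ is additive in $c$ for sufficiently multiplicative $\phi$. So if $H_2(\Gamma)$ is finitely generated, $C$ may be any finite set generating it modulo torsion.
\end{remark}

\section{The approximate $K$-homology UCT is not enough}\label{ex}

The goal of this section is to prove Theorem \ref{counter}. We construct infinitely many integer invariants that are all visible at one fixed scale, and arrange that none of them survives in $K$-theory or $K$-homology.

\subsection{Tuples with a spectral gap}

Let $G=SL(3,\Z)$, with a finite symmetric generating set $S$. Let $\pi_n:G\to U(d_n)$, $n\geq1$, be pairwise inequivalent irreducible representations. By property (T) there is $c\in(0,1)$ such that $|S|^{-1}\sum_su(s)$ has spectrum in $[-1,c]\cup\{1\}$ for every unitary representation $u$.

A \emph{tuple} is a family $x=(x_s)_{s\in S}$ of contractions on a Hilbert space $H$. Put
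$$
L_n(x):=\re\Big(|S|^{-1}\sum_sx_s\otimes\overline{\pi_n(s)}\Big).
$$
We let $x_s\otimes\overline{\pi_n(s)}$ act on Hilbert--Schmidt operators $Y:\C^{d_n}\to H$ by $Y\mapsto x_sY\pi_n(s)^*$. Note that $\|L_n(x)-L_n(y)\|\leq\max_s\|x_s-y_s\|$ for all $n$.

For $0<\delta<(1-c)/2$, call $x$ \emph{$\delta$-gapped} if every $L_n(x)$ has spectrum in $[-1,c+\delta]\cup[1-\delta,1]$. Let $e_n(x)$ be the spectral projection for the upper interval, and $m_n(x)$ its rank. A unitary representation $z$ of $G$ is $\delta$-gapped for all $\delta$, and the range of $e_n(z)$ is $\mathrm{Hom}_G(\pi_n,z)$.

\begin{lemma}\label{deform}
For each $\delta$ there is $\delta'\in(0,\delta)$ with the following property. If $x$ is a finite-dimensional $\delta'$-gapped tuple, then only finitely many $m_n(x)$ are nonzero. Moreover, $x\oplus0$ is joined by a path of $\delta$-gapped tuples to a unitary conjugate of $\bigoplus_n\pi_n^{\oplus m_n(x)}\oplus0$, for suitable finite-dimensional zero tuples.
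\end{lemma}

\begin{proof}
Put $\eta:=2\delta'/(1-c)$, which we take to be less than one. Let $z=\bigoplus_{n\leq N}\pi_n^{\oplus m_n(x)}$, acting on $H'$. Choose $V:H'\to H$ such that $Y\mapsto VY$ maps $\mathrm{Hom}_G(\pi_n,z)$ isometrically onto the range of $e_n(x)$, for each $n\leq N$. Let $\Pi$ be the trace-preserving conditional expectation onto the commutant $z(G)'$. Then $\Pi(V^*V)=1$.

Let $\rho\in z(G)'$ be positive with trace one. Put $Y=V\rho^{1/2}$, with polar decomposition $Y=va$, and put $b=\Pi(a)$. Then $\Pi(a^2)=\rho$, so $\|a\|_2=1$. The restriction of $Y$ to each summand $\pi_n$ lies in the range of $e_n(x)$. So with $w_s=v^*x_sv$,
$$
1-\delta'\leq|S|^{-1}\sum_s\re\Tr(aw_saz_s^*)\leq|S|^{-1}\sum_s\Tr(az_saz_s^*)^{1/2}.
$$
The second inequality is Cauchy--Schwarz for $a^{1/2}w_sa^{1/2}$ and $a^{1/2}z_sa^{1/2}$; the first of these has Hilbert--Schmidt norm at most one. The spectral gap for the conjugation action of $z$ now gives
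$$
(1-\delta')^2\leq|S|^{-1}\sum_s\Tr(az_saz_s^*)\leq\|b\|_2^2+c(1-\|b\|_2^2).
$$
Thus $\|b\|_2^2\geq1-\eta$. Also $b^2\leq\Pi(a^2)=\rho$, so $b\leq\rho^{1/2}$. Hence
\begin{equation}\label{trace}
\|V\rho\|_1\geq\Tr(a\rho^{1/2})=\Tr(b\rho^{1/2})\geq\Tr(b^2)\geq1-\eta.
\end{equation}
Take $\rho$ scalar and use $\Tr a\leq(\dim H)^{1/2}$. This gives $\dim H'\leq(1-\eta)^{-2}\dim H$, whatever $N$ is. So we may choose $N$ with $m_n(x)=0$ for all $n>N$.

By \eqref{trace} and the minimax theorem, there is a single contraction $Z:H'\to H$ with $\re\Tr(Z^*V\rho)\geq1-\eta$ for all $\rho$. Let $U:H'\oplus H\to H\oplus H'$ be a unitary with corner $Z$. For a unit vector $Y\in\mathrm{Hom}_G(\pi_n,z)$, take $\rho=YY^*$ to get $\|UY-VY\|_2^2\leq2\eta$. So $x':=x\oplus0$ and $z':=U(z\oplus0)U^*$ satisfy
$$
\|e_n(x')-e_n(z')\|\leq2\sqrt{2\eta}\quad\text{for all }n.
$$
Write $e=e_n(x')$. Both $L_n(x')$ and $L_n(z')$ are then within $O(\sqrt{\delta'})$, uniformly in $n$, of operators $e+R$ with $R=(1-e)R(1-e)\leq c(1-e)$. Such operators form a convex set. So the segment from $x'$ to $z'$ is $\delta$-gapped if $\delta'$ is small enough.
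\end{proof}

Choose $\delta_j\searrow0$ with $\delta_1<(1-c)/2$, such that $2\delta_{j+1}$ serves as $\delta'$ for $\delta_j$. Let $\mathcal T_j$ be the class of finite-dimensional $\delta_j$-gapped tuples with $m_1=\dots=m_j=0$. Let $N_j$ be the separated completion of the free non-unital $*$-algebra on $S$, for the supremum seminorm over $\mathcal T_j$.

The algebras $N_j$ are residually finite-dimensional, and there are quotient maps $N_j\to N_{j+1}$. Each $e_n$ is a projection in $M_{d_n}(N_j)$, and $\pi_n$ is a representation of $N_j$ for $n>j$.

\begin{lemma}\label{vanish}
We have $\varinjlim K_*(N_j)=0$ and $\varprojlim K^0(N_j)=0$.
\end{lemma}

\begin{proof}
In $\varinjlim N_j$ the generators satisfy $L_n(x)\leq c$ for all $n$. Conversely, any tuple satisfying these inequalities represents every $N_j$, because its finite-dimensional compressions lie in $\mathcal T_j$. So the limit is the universal algebra for such tuples. It is contracted by $x\mapsto tx$, which proves the first claim.

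Let $\xi\in K^0(N_{j+1})$. By \cite[Theorem 3.2]{Th}, $\xi$ is represented by a Cuntz pair $(x,y)$ in which $y$ is any given absorbing representation. Take $y$ to be a direct sum of members of $\mathcal T_{j+1}$, and let $r_k$ be the projection onto the first $k$ summands. The tuples $x^k:=r_kxr_k+(1-r_k)y$ converge to $x$ in norm.

For large $k$, each point of the polygonal path $x^k,x^{k+1},\dots$ is a direct sum of finite-dimensional $2\delta_{j+1}$-gapped tuples with $m_1=\dots=m_{j+1}=0$. So this path consists of representations of $N_j$, and they differ from $y$ by compacts. The image of $\xi$ in $K^0(N_j)$ is therefore $[r_kxr_k]-[r_ky]$. By Lemma \ref{deform}, this is a finite integer combination of the classes $[\pi_n]$ with $n>j+1$.

Now let $(\xi_j)$ be a compatible family. For every $l\geq j$, the class $\xi_j$ is a finite combination of the $[\pi_n]$ with $n>l$. The coefficient of $[\pi_n]$ is the pairing of $\xi_j$ with $[e_n]$, so does not depend on $l$. Hence $\xi_j=0$.
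\end{proof}

\subsection{The example}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $R_j:=C_0(\R^2)\otimes N_j$. It is contained in the algebra $D_j:=C_0(\R\times(-\infty,\infty])\otimes N_j$, which is contractible and residually finite-dimensional. Put $A_j:=R_j\oplus D_1\oplus\dots\oplus D_{j-1}$, and embed $A_j$ in $A_{j+1}$ by
$$
(r,y_1,\dots,y_{j-1})\mapsto(\bar r,y_1,\dots,y_{j-1},r),
$$
where $\bar r$ is the image of $r$ in $R_{j+1}$. Let $A$ be the unitization of $\varinjlim A_j$. The limit embeds in $\prod D_j$, so $A$ is residually finite-dimensional.

By Bott periodicity and Lemma \ref{vanish}, $K_0(A)=\Z[1]$, $K_1(A)=0$ and $\varprojlim K^0(A_j)=0$. So a class in $K^0(A)$ that pairs to zero with $[1]$ vanishes on each unitization $A_j^+$. These algebras have dense union, and an absorbing representation of $A$ restricts to an absorbing representation of each. By Theorem \ref{dad}(i), the class lies in $\overline{\{0\}}$. Thus $K^0(A)/\overline{\{0\}}$ is the discrete group $\Z$, and $A$ satisfies the approximate $K$-homology UCT.

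It remains to show that stable uniqueness fails. Put $D:=\prod M_{d_n}(\C)$. The sequence $(L_n)$ is an element of $N_1\otimes D$ with a spectral gap, so $e:=(e_n)$ is a projection in $N_1\otimes D$. Let $b_1\in M_2(C_0(\R^2)^+)$ be the Bott projection, and $b_0$ its value at infinity. Then
$$
p:=b_1\otimes e+b_0\otimes(1-e)
$$
is a projection in $M_2(A_1^+\otimes D)\subseteq M_2(A\otimes D)$. Let $p_n\in M_{2d_n}(A)$ be its $n$th coordinate.

Approximate $p$ within $1/100$ by a finite sum of elementary tensors. This gives one pair $(X,\epsilon)$ with the following property. If $\phi$ is ucp, $\psi$ and $\theta$ are representations, and $\phi\oplus\theta\sim_{X,\epsilon}\psi\oplus\theta$, then $\phi_*(p_n)=\psi_*(p_n)$ for \emph{all} $n$.

There is an asymptotic homomorphism $(\lambda_l)$ of $C_0(\R^2)^+$ with $(\lambda_l)_*(b_1)\neq(\lambda_l)_*(b_0)$ for large $l$. It comes from Voiculescu's almost commuting unitaries \cite{Lo} and the Choi--Effros lifting theorem. Given $j$ and $l$, compose the projection $A_j\to R_j$ with $\lambda_l\otimes\pi_{j+1}$. Unitize this map, and extend it by Arveson's theorem to a ucp map $\phi$ on $A$. Let $\psi$ be the multiple of the character $A\to\C$ at infinity that has the same dimension as $\phi$.

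Taking $j$ and then $l$ large makes $\phi$ as multiplicative as we like. Then $\phi$ and $\psi$ agree on any given $K$-datum, because $[1]$ generates every $K_0(A;\Z/m)$. But $e_{j+1}(\pi_{j+1})$ has rank one, so
$$
\phi_*(p_{j+1})-\psi_*(p_{j+1})=(\lambda_l)_*(b_1)-(\lambda_l)_*(b_0)\neq0.
$$
Hence no $Y$, $\delta$ and $P$ work for $(X,\epsilon)$.
\end{proof}

\end{document}
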